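\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\scrc}{\mathcal{C}}
\newcommand{\scrp}{\mathcal{P}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbc}{\mathbb{C}}
\DeclareMathOperator{\sign}{sign}

\title[Polynomial splitting of Casson--Gordon invariants]
{A short proof of the polynomial splitting of Casson--Gordon invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.-G.~Kim's theorem that, for two knots with
coprime Alexander polynomials, the Casson--Gordon--Gilmer obstruction of
the connected sum vanishes only if that of each summand does.  We also
remove the theorem's non-singularity hypothesis.  As an application, the
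algebraically slice twisted doubles of a knot become linearly independent
in concordance once the untwisted double and at most one other are omitted.
\end{abstract}

\maketitle

\section{Introduction}

Levine~\cite{lev69b} used Seifert forms to map the knot concordance group
$\scrc$ onto an algebraically defined group.  The kernel consists of the
algebraically slice knots, and Casson and Gordon~\cite{cg86} detected
nonzero elements of it by means of characters on branched covers.
Gilmer~\cite{gil93} assembled both kinds of obstruction into one
homomorphism $\scrc\to\Gamma^+$.  We use the corrected form of $\Gamma^+$
given in~\cite{kim05} and recalled in Section~\ref{sec:def}.

Levine's obstructions to slicing a connected sum can be treated one summand
at a time when the Alexander polynomials are coprime~\cite{lev69a}.  Our
subject is the corresponding statement for $\Gamma^+$.

\begin{thm}
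\label{thm:main}
Suppose that the Alexander polynomials of the knots $K_1$ and $K_2$ are
coprime in $\bbq[t^{\pm1}]$.  If $K_1\#K_2$ is zero in $\Gamma^+$, then
each $K_i$ is zero in $\Gamma^+$.
\end{thm}

Kim~\cite[Theorem~1.1]{kim05} proved this under the further assumption that
one of the knots has a non-singular Seifert form.  His argument refines
those of Levine~\cite{lev69a} and Kervaire~\cite{ker71}.  It constructs
multiples of the two projections from a B\'ezout identity and the
Cayley--Hamilton theorem, uses them to split a metabolizer, checks that the
pieces are metabolizers, and then splits the group of characters.
Bao~\cite{bao15} applies Kim's splitting lemma to $d$-invariants.  Kim and
Kim~\cite{kk08,kk16} run the B\'ezout argument in the Alexander module,
where non-singularity is not an issue, to split $\rho$- and $d$-invariants.

We replace those four steps by one observation.  Given a metabolizer of the
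sum, let $P$ be its projection to the first summand and $I$ its
intersection with that summand.  Then $I=P^\perp$, while $P/I$ is a
subquotient of \emph{both} summands.  Under Kim's hypotheses this forces
$P=I$, so that $I=I^\perp$, and the algebra is finished.  One more paragraph
handles singular forms, for which the metabolizer need not split at all.

Kim's application was to the $k$-twisted doubles $D_k(K)$ of a knot $K$.
These are algebraically slice exactly when $k=l(l+1)$ with
$l\ge0$~\cite{lev69a}.  The application also has a short proof, which
identifies the exceptions.  Let $\sigma_r(K)$ be the averaged
Tristram--Levine signature at $e^{2\pi ir}$, and put
$\bar\sigma(K)=\int_0^1\sigma_r(K)\,dr$.

\begin{thm}
\label{thm:doubles}
For every knot $K$, the knots $D_{l(l+1)}(K)$ with
\[
l\ge1\qquad\text{and}\qquad \bar\sigma(K)+\tfrac13(l-1)(l+2)\ne0
\]
are linearly independent in $\Gamma^+$, hence in $\scrc$.
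\end{thm}

\begin{cor}
\label{cor:doubles}
(a) The algebraically slice doubles $D_k(K)$ are linearly independent in
$\Gamma^+$ after omitting $k=0$ and at most one other value of $k$.

(b) If $\sigma_r(K)\ge0$ for all $r$, it suffices to omit $k=0,2$.  If
moreover $\sigma_r(K)>0$ for some $r$, it suffices to omit $k=0$.
\end{cor}

This contains \cite[Theorem~1.2]{kim05}, where (a) is proved with an
unspecified finite set of exceptions.  Collins~\cite{col10} derived the
numerical condition of Theorem~\ref{thm:doubles} for a single double, up to
a sign convention, from the work of Cochran, Orr and Teichner~\cite{cot03}.
She conjectured the independence statement in $\scrc$.

Several of our ideas are borrowed.  The common subquotient is Goursat's
lemma, and passing to a maximal isotropic subgroup is a standard device in
the theory of Witt groups.  The final step in the proof of
Theorem~\ref{thm:main}, extending a character by zero, is Kim's, and it
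rests on the same two properties of Casson--Gordon invariants as
in~\cite{kim05}.  In the application, Kim's signature estimates are replaced
by an average over characters, an idea due to Cooper
(see~\cite[Section~1]{gl13}).

Section~\ref{sec:def} fixes notation and states those two properties.
Section~\ref{sec:split} proves Theorem~\ref{thm:main} and its analogue for
the ribbon obstruction.  Section~\ref{sec:double} proves
Theorem~\ref{thm:doubles} and Corollary~\ref{cor:doubles}.

\section{Gilmer's obstructions and their properties}
\label{sec:def}

Let $F$ be a genus $g$ Seifert surface for a knot $K$, with Seifert matrix
$A$, and put $V=H_1(F)$.  The intersection pairing
$\langle x,y\rangle=x^t(A^t-A)y$ is alternating and unimodular.  The
\emph{isometric structure} is the endomorphism $s=(A-A^t)^{-1}A$ of $V$.
It satisfies
\[
\langle sx,y\rangle=x^tA^ty=\langle x,(1-s)y\rangle .
\]
We call a subgroup $B\subset V$ \emph{invariant} if $sB\subset B$.  By the
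last identity, $B^\perp$ is then invariant too.  For any $B$, the subgroup
$B^\perp$ is a direct summand of $V$, and $B$ has finite index in
$B^{\perp\perp}$.  A \emph{metabolizer} is an invariant subgroup $Z$ with
$Z=Z^\perp$.  If one exists, $K$ is \emph{algebraically slice}.

For a prime power $q$ put $\varepsilon_q=s^q-(s-1)^q$.  For an invariant
direct summand $B$ of $V$ put
\[
N^q(B)=\ker\bigl(\varepsilon_q\colon B\otimes\bbq/\bbz\to
B\otimes\bbq/\bbz\bigr)=N^q(V)\cap(B\otimes\bbq/\bbz).
\]
Gilmer~\cite{gil93} identifies $N^q(V)$, up to covering translations, with
the group of $\bbq/\bbz$-valued characters on the first homology of the
$q$-fold cyclic cover of $S^3$ branched along $K$.  Thus each
$\chi\in N^q(V)$ of prime power order has a Casson--Gordon invariant
$\tau(K,\chi)$, which lies in the rationalized hermitian Witt group of
$\bbc(t)$.  We omit $q$ from this notation.

Let $\scrp$ be a set of primes.  Call a metabolizer $Z$
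\emph{$\scrp$-admissible} if $\tau(K,\chi)=0$ whenever $q$ is a prime
power, $p\in\scrp$, and $\chi\in N^q(Z)$ has order a power of $p$.  The
group $\Gamma^+$ of \cite[Section~2]{kim05} is set up so that $K$ is zero
in it precisely when $V$ has a $\scrp$-admissible metabolizer for some
cofinite $\scrp$.  Any Seifert surface may be used for this test.  (The
finitely many excluded primes repair a gap in~\cite{gil93};
see~\cite[Section~4]{gl13}.)  The \emph{Gilmer ribbon obstruction} of $K$
vanishes if every Seifert surface has a metabolizer that is admissible for
the set of all primes.

If $F_i$ is a Seifert surface for $K_i$ and $V_i=H_1(F_i)$, then the
boundary connected sum $F_1\natural F_2$ is a Seifert surface for
$K_1\#K_2$.  Its first homology is the orthogonal sum $V_1\oplus V_2$, with
$s$ acting on each summand as its own isometric structure.  We quote two
standard facts, due to Gilmer~\cite{gil83} and
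Litherland~\cite[p.~335 and Corollary~B2]{lit84}.

\begin{thm}
\label{thm:tau}
Let $q$ be a prime power and $p$ a prime.

(a) If $\chi_i\in N^q(V_i)$ have $p$-power order, then
\[
\tau(K_1\#K_2,\chi_1\oplus\chi_2)=\tau(K_1,\chi_1)+\tau(K_2,\chi_2).
\]

(b) For the trivial character, $\tau(K,0)$ depends only on $q$ and the
algebraic concordance class of $K$.  In particular, it is zero if $K$ is
algebraically slice.
\end{thm}

\section{Common eigenvalues and proof of Theorem~\ref{thm:main}}
\label{sec:split}

By an eigenvalue of $s$ on a group $B$ we mean one on $B\otimes\bbc$.  Let
$\Delta_K(t)=\det(A-tA^t)$.  Since $\det(A-A^t)=1$,
\[
\det(\lambda-s)=\det\bigl((\lambda-1)A-\lambda A^t\bigr)=
\begin{cases}
(\lambda-1)^{2g}\,\Delta_K\bigl(\lambda/(\lambda-1)\bigr)
 &\text{if }\lambda\ne0,1,\\
\det A&\text{if }\lambda=0,1.
\end{cases}
\]
Throughout this section $K_1$ and $K_2$ have coprime Alexander polynomials,
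and $F_1$ and $F_2$ are arbitrary Seifert surfaces for them.  The formula
shows that \emph{the only possible common eigenvalues of $s$ on $V_1$ and
$V_2$ are $0$ and $1$, and there are none if either Seifert form is
non-singular}.

Part (a) of the next lemma suffices for Kim's theorem.  Part (b) is needed
only to remove his hypothesis.

\begin{lem}
\label{lem:main}
Let $Z$ be a metabolizer of $V_1\oplus V_2$, and let $I_i=Z\cap V_i$.

(a) If either Seifert form is non-singular, then $I_1$ is a metabolizer of
$V_1$.

(b) In general, $V_1$ has a metabolizer $L$ with $N^q(L)=N^q(I_1)$ for all
$q$.
\end{lem}

\begin{proof}
Let $P_i$ be the projection of $Z$ to $V_i$.  A vector of $V_i$ is
orthogonal to $P_i$ exactly when it lies in $Z^\perp=Z$.  Thus, inside
$V_i$,
\begin{equation}
\label{eq:perp}
I_i=P_i^\perp .
\end{equation}
In particular $I_i$ is a direct summand, so $P_i/I_i$ is free.  The two
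projections induce $s$-equivariant isomorphisms
\[
P_1/I_1\;\cong\;Z/(I_1\oplus I_2)\;\cong\;P_2/I_2 .
\]
Hence each eigenvalue of $s$ on $P_1/I_1$ is common to $V_1$ and $V_2$.

(a) There are no common eigenvalues, so $P_1=I_1$.  Now \eqref{eq:perp}
reads $I_1=I_1^\perp$.

(b) By \eqref{eq:perp}, $P_1$ has finite index in $I_1^\perp$.  So
$I_1\subset I_1^\perp$, and all eigenvalues of $s$ on $I_1^\perp/I_1$ lie
in $\{0,1\}$.  Choose a maximal invariant subgroup $L\subset V_1$ subject to
$I_1\subset L\subset L^\perp$.  Since $L^{\perp\perp}$ satisfies the same
conditions, $L=L^{\perp\perp}$ is a direct summand.  The groups $L^\perp/L$
and $L/I_1$ are free subquotients of $I_1^\perp/I_1$, so their eigenvalues
also lie in $\{0,1\}$.  If $L^\perp\ne L$, then some
$x\in L^\perp\setminus L$ has $sx\equiv0$ or $sx\equiv x$ modulo $L$.  As
$\langle x,x\rangle=0$, the subgroup $L+\bbz x$ contradicts maximality.  So
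$L$ is a metabolizer.  Finally, $\varepsilon_q$ has eigenvalues $\pm1$ on
$L/I_1$, so it is an automorphism of $L/I_1$ and of
$(L/I_1)\otimes\bbq/\bbz$.  Every element of $N^q(L)$ therefore maps to
zero in the latter group, that is, it lies in $I_1\otimes\bbq/\bbz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be a $\scrp$-admissible metabolizer of $V_1\oplus V_2$, with
$\scrp$ cofinite.  Lemma~\ref{lem:main} gives a metabolizer $L$ of $V_1$
with $N^q(L)=N^q(I_1)\subset N^q(Z)$ for all $q$; in case (a), take
$L=I_1$.  By symmetry $V_2$ has a metabolizer, so $K_2$ is algebraically
slice.  If $\chi\in N^q(L)$ has $p$-power order and $p\in\scrp$, then
Theorem~\ref{thm:tau} gives
\[
\tau(K_1,\chi)=\tau(K_1\#K_2,\chi\oplus0)-\tau(K_2,0)=0 .
\]
So $L$ is $\scrp$-admissible, and $K_1$ is zero in $\Gamma^+$.  The same
holds for $K_2$.
\end{proof}

The proof works for any set $\scrp$ and any surfaces $F_i$.  Taking all
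primes gives \cite[Corollary~3.2]{kim05}, again without non-singularity.

\begin{cor}
If the Gilmer ribbon obstruction of $K_1\#K_2$ vanishes, then so do those
of $K_1$ and $K_2$.
\end{cor}

For singular forms one cannot always take $L=I_1$.  The Seifert matrices
$A=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $-A$ have
unit Alexander polynomial, and the diagonal is a metabolizer of their sum
that meets each summand in $0$.

\section{Independence of twisted doubles}
\label{sec:double}

Our conventions are those of~\cite{kim05}.  Positive torus knots have
negative signature, and the usual genus one surface for $D_k(K)$ has
Seifert matrix
$\left(\begin{smallmatrix}-1&1\\0&k\end{smallmatrix}\right)$.  Fix $l\ge1$
and write $D=D_{l(l+1)}(K)$.  Then
\[
s=\begin{pmatrix}0&-l(l+1)\\-1&1\end{pmatrix},\qquad
\Delta_D(t)=-\bigl(lt-(l+1)\bigr)\bigl((l+1)t-l\bigr).
\]
The eigenvectors of $s$ are $v^+=(l+1,1)$ and $v^-=(-l,1)$, with
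eigenvalues $-l$ and $l+1$.  Hence
$\varepsilon_qv=\pm\bigl((l+1)^q-l^q\bigr)v$ for $v\in\{v^+,v^-\}$.

\subsection{Two known computations}
The simple closed curves representing $v^+$ and $v^-$ both have the knot
type of $J=T_{l,-l-1}\#K$, where $T_{l,-l-1}$ is the negative torus knot;
see \cite[pp.~214--223]{kau87}, or \cite[Figure~2]{kim05} for a picture in
these conventions.  For coprime $m,n>0$ one has
$\bar\sigma(T_{m,n})=-(m^2-1)(n^2-1)/(3mn)$
(Kirby and Melvin~\cite{km94}; see also~\cite{col10}).  Therefore
\begin{equation}
\label{eq:integral}
\bar\sigma(J)=\bar\sigma(K)+\tfrac13(l-1)(l+2).
\end{equation}

Write $\sign$ for Casson and Gordon's signature homomorphism at $t=1$.  Let
$q$ be a prime power and $p$ a prime dividing $(l+1)^q-l^q$.  Then
$p\nmid l(l+1)$, so we can choose an integer $b$ with
$bl\equiv l+1\pmod p$.  For $v\in\{v^+,v^-\}$ and $c\in\bbz$ we have
$v\otimes c/p\in N^q(V)$, and the genus one formula of Gilmer~\cite{gil93}
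and Naik~\cite[Theorem~7]{nai96} states that
\begin{equation}
\label{eq:naik}
\sign\tau\Bigl(D,v\otimes\frac cp\Bigr)
=\sum_{i=0}^{q-1}\sigma_{cb^i/p}(J).
\end{equation}
When $p\mid c$ both sides are zero, the left by Theorem~\ref{thm:tau}(b).
The formula is not affected by the gap mentioned in Section~\ref{sec:def};
see~\cite[Section~4]{gl13}.

\subsection{Proofs of Theorem~\ref{thm:doubles} and
Corollary~\ref{cor:doubles}}

\begin{prop}
\label{prop:order}
If $D$ has finite order in $\Gamma^+$, then $\bar\sigma(J)=0$.
\end{prop}

\begin{proof}
Suppose that $nD$ is zero in $\Gamma^+$, where $n\ge1$.  Let
$Z\subset V^{\oplus n}$ be a $\scrp$-admissible metabolizer, with $\scrp$
cofinite.  Since $Z$ is nonzero and invariant and the eigenvalues of $s$
are integers, $Z$ contains an eigenvector $z=(a_1v,\dots,a_nv)$, where
$v\in\{v^+,v^-\}$ and $a_j\in\bbz$.  Let $e\ge1$ be the number of nonzero
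$a_j$.

For each prime $q$ choose a prime $p$ dividing $(l+1)^q-l^q$.  Then
$b^q\equiv1$ and $b\not\equiv1\pmod p$, so $q$ divides $p-1$ and $p>q$.
For large $q$, therefore, $p$ lies in $\scrp$ and divides none of the
nonzero $a_j$.  Each character $z\otimes c/p$ lies in $N^q(Z)$.  Summing
over $c$ and using Theorem~\ref{thm:tau}(a) and \eqref{eq:naik}, we get
\[
0=\sum_{c=0}^{p-1}\sign\tau\Bigl(nD,z\otimes\frac cp\Bigr)
=\sum_{j=1}^n\sum_{i=0}^{q-1}\sum_{c=0}^{p-1}\sigma_{ca_jb^i/p}(J)
=eq\sum_{c=0}^{p-1}\sigma_{c/p}(J),
\]
because multiplication by $a_jb^i$ permutes $\bbz/p$ when $a_j\ne0$.  So the
Riemann sums $\frac1p\sum_c\sigma_{c/p}(J)$ of the step function
$\sigma_r(J)$ vanish for arbitrarily large $p$.  Their limit is
$\bar\sigma(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubles}]
The roots $\bigl((l+1)/l\bigr)^{\pm1}$ of $\Delta_D$ determine $l$, so the
doubles have pairwise coprime Alexander polynomials.  If a linear
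combination of them is zero in $\Gamma^+$, then Theorem~\ref{thm:main}
shows that each term $n_lD_{l(l+1)}(K)$ is zero.
Proposition~\ref{prop:order} and \eqref{eq:integral} now give $n_l=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:doubles}]
The quantity $(l-1)(l+2)$ is zero at $l=1$ and strictly increasing for
$l\ge1$.  So Theorem~\ref{thm:doubles} excludes at most one $l\ge1$, which
proves (a).  If $\sigma_r(K)\ge0$ for all $r$, then $\bar\sigma(K)\ge0$,
and only $l=1$ can be excluded.  If the averaged step function
$\sigma_r(K)$ is also positive somewhere, then it is positive on an
interval.  In that case $\bar\sigma(K)>0$ and no $l\ge1$ is excluded.
\end{proof}

The second exception in (a) can occur for every $l\ge1$: when
$K=T_{l,l+1}$, the curve $J$ is slice, and hence so is $D_{l(l+1)}(K)$.

\end{document}
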